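\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf Universal mass relations for vector mesons in holographic QCD at finite chiral chemical potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A chiral chemical potential $\mu_5$ splits the masses of circularly polarized vector mesons. In holographic QCD the splitting and the range of stable $\mu_5$ have so far been found one model at a time. We show that both obey exact relations which do not involve the bulk geometry. If chiral symmetry is broken by boundary conditions, the product of $m_{n,\pm}^2/m_n^2$ over the radial tower equals $\cosh\theta$ for one polarization and $\cos\theta$ for the other, where $\theta^2=N_c\mu_5p/(4\pi^2f_\pi^2)$. This holds to all orders in $\mu_5$ and in the momentum $p$. A bulk condensate turns the first relation into a lower bound. In both cases stability requires $\mu_5\le 2\pi^4f_\pi^2/(N_cm_\rho)\approx0.71$~GeV, and the constant is optimal. The standard soft wall model is unstable at every $\mu_5\neq0$ if its axial Regge slope is less than three times the vector one.
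\end{abstract}

\section{Introduction}

A fluctuation of topological charge in a heavy-ion collision can leave the light quarks with a chiral imbalance, described by an axial chemical potential $\mu_5$. The anomaly then gives the vector mesons a Chern--Simons (CS) term. At spatial momentum $p$ their two circular polarizations acquire the masses $m_\pm^2=m^2\pm\zeta p$ with $\zeta\propto\mu_5$~\cite{And} (see also~\cite{Kov}).

Afonin, Andrianov and Espriu~\cite{AAE} extended this effect to the radial excitations in the Soft Wall (SW) model~\cite{KKSS}. They chose the bulk profile of the axial field so that the mode equation is solvable, and found
\begin{equation}
\label{old}
m_{n,\pm}^2=4\lambda^2(n+1)\pm b\mu_5p,\qquad \mu_5\le\frac{4\lambda}{b}\approx1.4\ \text{GeV}.
\end{equation}
Here $b=3/2$ was taken from the effective theory, and the inequality is the condition of stability. The profile was not required to solve the bulk equations, and both results depend on its choice.

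The instability in question is the spatially modulated one of Refs.~\cite{DH,NOP}. For an axial chemical potential its onset was located numerically~\cite{KSY,BPZ,BPZ2} in the Sakai--Sugimoto model~\cite{SS}, with the profile taken from the equations of motion. Relations valid for a whole class of geometries are known at first order in a background field, the main example being that of Son and Yamamoto~\cite{SY}. We know of no such relation for the spectrum at finite $\mu_5$, and of no geometry-independent bound on the critical $\mu_5$.

In this paper we derive both. The metric and the dilaton are left arbitrary, and the axial profile is determined by its equation of motion. The main results are the product formula~\eqref{main} and the optimal bound~\eqref{bound}. They rest on the observation that for lightlike momenta the geometry drops out of the mode equation, once the axial potential itself is used as the holographic coordinate.

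Section~2 defines the class of models and Section~3 introduces $\mu_5$. The mass relations are derived in Section~4 and the stability bounds in Section~5. Section~6 treats solvable examples, including the SW model, and Section~7 discusses the scope of the results.

\section{The holographic setup}

We work in the chiral limit, at zero temperature and at leading order in $1/N_c$. The bulk contains $U(N_f)$ gauge fields $L=V-A$ and $R=V+A$. In a conformal coordinate $0<z<z_0\le\infty$, the terms of the action that we need are
\begin{equation}
\label{S}
S=\int d^4x\,dz\,w\,\text{tr}\left[-\tfrac12V_{MN}V^{MN}-\tfrac12A_{MN}A^{MN}+\chi^2A_MA^M\right]+S_{\text{CS}},
\end{equation}
\begin{equation}
\label{CS}
S_{\text{CS}}=\frac{N_c}{24\pi^2}\int\left[\omega_5(R)-\omega_5(L)\right],\qquad \omega_5(B)=\text{tr}\,(B\,dB\,dB+\dots).
\end{equation}
Indices are contracted with the flat metric, and $\text{tr}\,t^at^b=\delta^{ab}/2$. The smooth positive function $w(z)$ contains the metric, the dilaton and the gauge coupling. In AdS$_5$ with a dilaton $\varphi$,
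\begin{equation}
\label{w}
w=\frac{e^{\varphi}}{g_5^2z},\qquad g_5^2=\frac{12\pi^2}{N_c}.
\end{equation}
The term with $\chi^2(z)\ge0$ is generated by a flavor-symmetric scalar condensate~\cite{EKSS}. We call a model \emph{minimal} if $\chi=0$ and chiral symmetry is broken by the condition $A_\mu(z_0)=0$. The models of Refs.~\cite{SonSt,HS} and the Yang--Mills--CS form of the Sakai--Sugimoto model are minimal.

We assume that $w$ behaves as $z^{-q}$, $q\ge0$, at the boundary and is integrable at $z_0$. The second condition means that the vector symmetry is unbroken. We also assume that the vacuum vector spectrum $0<m_0^2<m_1^2<\dots$ is discrete, and write $m_\rho=m_0$. The vector field obeys the natural (Neumann) condition at $z_0$.

\section{Embedding the axial chemical potential}

The homogeneous state is $A_0=\mu_5a(z)\mathbf{1}$, with $\mu_5>0$. It has no magnetic field, so the CS term does not enter its equation,
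\begin{equation}
\label{a}
(wa')'=w\chi^2a,\qquad a(0)=1,\qquad a(z_0)=0.
\end{equation}
We consider the models in which this solution exists and carries a finite charge. Define
\begin{equation}
f=-a',\qquad P=wf.
\end{equation}
The background is gauge equivalent to the ansatz $A_z=\mu_5x^0f(z)$ of Ref.~\cite{AAE}, but now $f$ is not free. By the maximum principle $a$ is positive and strictly decreasing, and $P'=-w\chi^2a\le0$. Hence
\begin{equation}
\label{prop}
f>0,\qquad \int_0^{z_0}f\,dz=1,\qquad P(z)\le P(0)=f_\pi^2 .
\end{equation}
The last equality is the standard holographic formula for the pion decay constant~\cite{EKSS}, in the normalization $f_\pi\approx92$~MeV. The function $P$ is constant exactly in the minimal models.

In a minimal model $f_\pi$ is the vacuum constant. If there is a scalar field that responds to $\mu_5$, then $\chi$ denotes its profile in the medium, and $f_\pi^2$ stands for $n_5/(2N_f\mu_5)$, where $n_5$ is the axial density.

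We now expand around the background $\bar A$. Up to surface terms, the part of~\eqref{CS} quadratic in $V$ is $(N_c/4\pi^2)\int\bar A\,\text{tr}\,(dV\,dV)$, and there is no mixing of $V$ with $A$. Each flavor component of the transverse vector field has the Lagrangian
\begin{equation}
\label{L}
\mathcal{L}=\frac w2\left[(\partial_0\vec V)^2-(\partial_z\vec V)^2-\vec B^{\,2}\right]+\frac\kappa2\,f\,\vec V\cdot\vec B,\qquad \kappa=\frac{N_c\mu_5}{4\pi^2},
\end{equation}
where $\vec B=\nabla\times\vec V$. The longitudinal polarization is not affected. For a circularly polarized wave of frequency $\omega$ and profile $v(z)$ we have $\vec B=k\vec V$ with $|k|=p$, and
\begin{equation}
\label{eom}
-(wv')'-t\,fv=m^2wv,\qquad t=\kappa k,\qquad m^2=\omega^2-k^2.
\end{equation}
Special cases of this equation appear in Refs.~\cite{AAE,KSY,BPZ}. We denote its eigenvalues by $m_n^2(t)$, so that $m_{n,\pm}^2=m_n^2(\mp\kappa p)$.

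The second relation in~\eqref{prop} lets us use $x=1-a(z)\in(0,1)$ as the holographic coordinate, with $dx=f\,dz$. The eigenvalues are the min--max values of $(\cQ-t\,\cC)/\cN$, where
\begin{equation}
\label{forms}
\cQ=\int wv'^2dz=\int_0^1Pv_x^2\,dx,\quad \cC=\int fv^2dz=\int_0^1v^2dx,\quad \cN=\int wv^2dz.
\end{equation}
The admissible functions are those with $v(0)=0$ and finite $\cQ$ and $\cN$. In a minimal model the geometry enters only through $\cN$, which multiplies $m^2$.

\section{The product of masses}

Let $H_0=-w^{-1}\partial_zw\,\partial_z$ act in $L^2(w\,dz)$, and put $u=f/w$. Then~\eqref{eom} is the eigenvalue problem for $H(t)=H_0-tu$. The kernel of $H_0^{-1}$ is
\begin{equation}
G(z,z')=s\big(\min(z,z')\big),\qquad s=\int_0^z\frac{dz}{w}=\int_0^x\frac{dx}{P}.
\end{equation}
Indeed, $G(\cdot,z')$ is admissible because $w$ is integrable at $z_0$, and $\int w\,\partial_zG\,v'dz=v(z')$.

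Introduce the operators $K_\sigma=u^{1/2}(H_0+\sigma)^{-1}u^{1/2}$. The positive operator $K_0$ is unitarily equivalent to the integral operator with kernel $s(\min(x,x'))$ on $L^2(0,1)$. Its trace is
\begin{equation}
\label{T}
T=\int_0^1s\,dx=\int_0^{z_0}\frac aw\,dz.
\end{equation}
In this Section we assume $T<\infty$. This is automatic in a minimal model, where $s=x/f_\pi^2$ and $T=1/(2f_\pi^2)$.

Since $K_0$ is compact, $H(t)$ is an analytic family with discrete spectrum~\cite{Kato}. The eigenvalues are simple, because the condition $v(0)=0$ fixes a solution of~\eqref{eom} up to a factor. For eigenfunctions normalized by $\cN[v_n]=1$,
\begin{equation}
\label{HF}
\frac{dm_n^2(t)}{dt}=-\cC[v_n]<0.
\end{equation}

Fix a real $t$, and take $\sigma$ so large that $H(t')+\sigma>0$ for all $t'$ between $0$ and $t$. Equation~\eqref{HF} and the resolvent identity give
\begin{align}
\sum_n\frac{d}{dt'}\ln\left[m_n^2(t')+\sigma\right]&=-\text{Tr}\left[u^{1/2}\big(H(t')+\sigma\big)^{-1}u^{1/2}\right]\nonumber\\
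&=-\text{Tr}\,\frac{K_\sigma}{1-t'K_\sigma}=\frac{d}{dt'}\ln\det(1-t'K_\sigma).
\label{tr}
\end{align}
All terms of the sum have the same sign, so we may integrate term by term,
\begin{equation}
\label{sigma}
\prod_n\frac{m_n^2(t)+\sigma}{m_n^2+\sigma}=\det(1-tK_\sigma).
\end{equation}

The shifts $m_n^2(t)-m_n^2$ also have a common sign. Convergence of the product therefore implies $\sum_n|m_n^2(t)-m_n^2|/m_n^2<\infty$, and the left side of~\eqref{sigma} is analytic for $\text{Re}\,\sigma>-m_0^2$. So is the right side, since $K_\sigma=Y^\dagger H_0(H_0+\sigma)^{-1}Y$ with the Hilbert--Schmidt operator $Y=H_0^{-1/2}u^{1/2}$. We can thus set $\sigma=0$ for every real $t$, even after some of the $m_n^2(t)$ have become negative.

The determinant is evaluated by the method of Gelfand and Yaglom~\cite{GY}. For $x_1<\dots<x_j$ and $s_i=s(x_i)$, the determinant of the matrix $\min(s_i,s_l)$ equals $s_1(s_2-s_1)\cdots(s_j-s_{j-1})$. The Fredholm series~\cite{Simon} for $\det(1-tK_0)$ is then the iterative solution of
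\begin{equation}
y(x)=1-t\int_x^1\left[s(x')-s(x)\right]y(x')\,dx',
\end{equation}
taken at $x=0$. In differential form,
\begin{equation}
\label{GY}
\prod_n\frac{m_n^2(t)}{m_n^2}=y(0),\qquad -(Py_x)_x=ty,\qquad y(1)=1,\quad (Py_x)(1)=0.
\end{equation}

In a minimal model $P=f_\pi^2$ and $y=\cos[\sqrt t\,(1-x)/f_\pi]$. Thus, for every metric and dilaton, and for all $\mu_5$ and $p$,
\begin{equation}
\label{main}
\prod_{n=0}^\infty\frac{m_{n,+}^2}{m_n^2}=\cosh\theta,\qquad
\prod_{n=0}^\infty\frac{m_{n,-}^2}{m_n^2}=\cos\theta,\qquad
\theta^2=\frac{N_c\mu_5p}{4\pi^2f_\pi^2}.
\end{equation}
The transverse axial mesons obey the same equation~\eqref{eom}, with $v(z_0)=0$. The kernel of $K_0$ becomes $[\min(x,x')-xx']/f_\pi^2$, with eigenvalues $(j\pi f_\pi)^{-2}$, $j\ge1$. Their products are therefore $\sinh\theta/\theta$ and $\sin\theta/\theta$.

The formula~\eqref{main} also constrains each level separately. The levels decrease with $t$ and never cross each other, so the successive zeros of $\cos\theta$ belong to the successive mesons. The lighter polarization of the $n$-th meson becomes lightlike at
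\begin{equation}
\label{pn}
p_n=(2n+1)^2\,\frac{\pi^4f_\pi^2}{N_c\mu_5},
\end{equation}
whatever its vacuum mass is. Next, write $m_{n,\pm}^2=m_n^2\pm\zeta_np+O(p^2)$. Equation~\eqref{tr} at $t'=\sigma=0$ gives $\sum_n\zeta_n/m_n^2=\kappa T$, that is,
\begin{equation}
\label{sr}
\sum_{n=0}^\infty\frac{\zeta_n}{m_n^2}=\frac{N_c\mu_5}{8\pi^2f_\pi^2}.
\end{equation}
The overall size of the splitting, which was an input in~\eqref{old}, is thus fixed.

Let us now allow a condensate. By~\eqref{prop}, the difference
\begin{equation}
s\big(\min(x,x')\big)-\frac{\min(x,x')}{f_\pi^2}=\int_0^1\left[\frac1{P(x'')}-\frac1{f_\pi^2}\right]\Theta(x-x'')\,\Theta(x'-x'')\,dx''
\end{equation}
is a positive semidefinite kernel; $\Theta$ is the step function. By the min--max principle, each eigenvalue of $K_0$ is at least as large as in a minimal model with the same $f_\pi$. These eigenvalues are the numbers $1/(\kappa p_n)$. Therefore
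\begin{equation}
\label{ineq}
p_n\le(2n+1)^2\frac{\pi^4f_\pi^2}{N_c\mu_5},\qquad
\prod_n\frac{m_{n,+}^2}{m_n^2}=\prod_n\left(1+\frac p{p_n}\right)\ge\cosh\theta,
\end{equation}
and the right side of~\eqref{sr} becomes a lower bound.

Finally, the lowest level is a minimum of linear functions of $t$, so it is concave. It passes through $m_\rho^2$ at $t=0$ and through zero at $t=\kappa p_0$. This gives
\begin{equation}
m_{0,-}^2\ge m_\rho^2\left(1-\frac p{p_0}\right)\quad(p\le p_0),\qquad m_{0,+}^2\le m_\rho^2\left(1+\frac p{p_0}\right).
\end{equation}
The second-order shift of this level vanishes only if $uv_0\propto v_0$, that is, if $f\propto w$. For $w\sim1/z$ this contradicts $\int f\,dz=1$. An exactly linear law such as~\eqref{old} is therefore impossible in an asymptotically AdS model of our class.

\section{Stability}

The assumption $T<\infty$ is not needed here. The vector channel has no growing mode if and only if $\cQ-\kappa k\,\cC+k^2\cN\ge0$ for all admissible $v$ and all real $k$. Minimizing over $k$, we find the condition $\kappa^2\cC^2\le4\cQ\cN$. For given $w$ and $\chi$ it reads
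\begin{equation}
\label{muc}
\mu_5\le\mu_c=\frac{8\pi^2}{N_c}\,\inf_v\frac{\sqrt{\cQ\,\cN}}{\cC}.
\end{equation}
A mode that reaches $\omega=0$ at $\mu_5=\mu_c$ has $k^2=\cQ/\cN\ge m_\rho^2$. The wave number of the critical helix is thus never below $m_\rho$.

Reference~\cite{AAE} also required the group velocity to be subluminal. This adds nothing to~\eqref{muc}. For any level with $\cN=1$ we have $\omega^2=\cQ-\kappa k\,\cC+k^2$, and~\eqref{HF} gives $\omega\,d\omega/dk=k-\kappa\,\cC/2$. Hence in a stable state
\begin{equation}
\omega^2\left[1-\left(\frac{d\omega}{dk}\right)^2\right]=\cQ-\frac{\kappa^2\cC^2}{4}\ge0,
\end{equation}
as one expects from microcausality~\cite{Heller,Crem}.

To bound $\mu_c$ from above, we insert the lightlike mode of the minimal models, $v=\sin(\pi x/2)$. It is admissible, since it is bounded and is $O(s)$ at the boundary. Using $P\le f_\pi^2$ and the variational property of the vacuum ground state, we have
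\begin{equation}
\cC=\frac12,\qquad \cQ\le\frac{\pi^2f_\pi^2}{8},\qquad \cN\le\frac{\cQ}{m_\rho^2}.
\end{equation}
Substitution in~\eqref{muc} gives, for every model of Sections~2 and~3,
\begin{equation}
\label{bound}
\mu_c\le\frac{2\pi^4f_\pi^2}{N_c\,m_\rho}.
\end{equation}
For $N_c=3$, $f_\pi=92.2$~MeV and $m_\rho=775$~MeV the right side is $712$~MeV, half of the value in~\eqref{old}. Instabilities of other channels can only lower the threshold.

The constant cannot be improved. In the minimal model with $w=w_0=\text{const}$ we have $f_\pi^2=w_0/z_0$, $m_\rho=\pi/(2z_0)$ and $\cN=w_0z_0\,\cC$. Then~\eqref{muc} gives equality in~\eqref{bound}.

The same limit is approached by the asymptotically AdS minimal models with $w=w_0+e^{-z/\epsilon}/(g_5^2z)$ as $\epsilon\to0$. Here $\cQ$ and $\cN$ exceed their flat values, while $f\le f_\pi^2/w_0$ and $f_\pi^2\to w_0/z_0$. So $\liminf\mu_c$ is at least the flat value. The inequality $v^2\le z\cQ/w_0$ gives $m_\rho^{-2}\le(2z_0/\pi)^2+\epsilon/(g_5^2w_0)$. The right side of~\eqref{bound} is therefore at most its flat value in the limit, and the ratio of the two sides tends to one.

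The bound is also close to the known numerical threshold. In the Sakai--Sugimoto model $m_\rho^2=0.669M_{\text{KK}}^2$~\cite{SS}. The dimensionless density of Ref.~\cite{BPZ} is $\hat\rho=N_c\mu_5M_{\text{KK}}/(\pi^4f_\pi^2)$, so~\eqref{bound} becomes
\begin{equation}
\hat\rho_c\le\frac{2M_{\text{KK}}}{m_\rho}\approx2.45.
\end{equation}
The value found numerically in that work is $\hat\rho_c\approx2.35$, which is 4\% lower.

A lower bound follows from an integration by parts. The surface term at $z_0$ is not positive, so $\cC\le2\int a|vv'|\,dz\le2\sup(a/w)\sqrt{\cQ\cN}$. Hence
\begin{equation}
\label{lower}
\mu_c\ge\frac{4\pi^2}{N_c}\,\inf_z\frac{w(z)}{a(z)}.
\end{equation}

\section{Solvable models}

We begin with two minimal models, in which~\eqref{sr} can be checked directly. The first is the model of Ref.~\cite{SonSt} with $w=\Lambda/(g_5^2\sin\Lambda z)$ and $z_0=\pi/(2\Lambda)$. It has $a=\cos\Lambda z$ and $f_\pi^2=\Lambda^2/g_5^2$. The substitution $v=\sqrt{1-a^2}\,S(a)$ turns~\eqref{eom} into the spheroidal equation of order one. In the notation of Ref.~\cite{DLMF}, Chapter~30, the spectrum is
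\begin{equation}
m_{n,\pm}^2=\Lambda^2\lambda^1_l\!\left(\mp\frac{3\mu_5p}{\Lambda^2}\right),\qquad
\zeta_n=\frac{6\,l(l+1)\,\mu_5}{(2l-1)(2l+3)},\qquad l=2n+1,
\end{equation}
with $m_n^2=\Lambda^2l(l+1)$. The sum in~\eqref{sr} telescopes to $3\mu_5/(2\Lambda^2)$, as it should.

The second is the hard wall~\cite{HS}, with $w=1/(g_5^2z)$ and $f_\pi^2=2/(g_5^2z_0^2)$. Here $m_n=j_n/z_0$ with $J_0(j_n)=0$, and first-order perturbation theory gives $\zeta_n=2\mu_5(1+4/j_n^2)$. Rayleigh's sums $\sum j_n^{-2}=1/4$ and $\sum j_n^{-4}=1/32$ yield $3\mu_5z_0^2/4$, again in agreement with~\eqref{sr}.

We turn to the SW model, given by~\eqref{w} with $\varphi=-\lambda^2z^2$ and $z_0=\infty$. Since $\int dz/w$ diverges, Eq.~\eqref{a} has a solution only if $\chi\neq0$. The profile behind~\eqref{old}, $f\propto e^{-\lambda^2z^2}/z$, is not integrable and does not arise for any $\chi$.

In this background the condition~\eqref{lower} has a converse. Take a large $Z$ and put $\ell=1/(\lambda^2Z)$. Let $v$ vanish for $z<Z-\ell$, rise linearly to $1$ at $z=Z$, and remain equal to $1$ afterwards. Since $\int_Z^\infty w\,dz\le\ell w(Z)/2$, we have
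\begin{equation}
\cC\ge a(Z),\qquad \cQ\le\frac{w(Z-\ell)}{\ell},\qquad \cN\le\frac32\,\ell\,w(Z-\ell).
\end{equation}
The ratio $w(Z-\ell)/w(Z)$ tends to $e^2$. By~\eqref{muc}, $\mu_c$ is then at most a constant times $w(Z)/a(Z)$ for all large $Z$. Together with~\eqref{lower}, this shows that $\mu_c>0$ if and only if $a/w$ is bounded.

The criterion can be expressed through the spectrum. The Schr\"odinger potential of the axial mesons is $\lambda^4z^2+3/(4z^2)+\chi^2$. If $\chi^2/z^2\to(r^2-1)\lambda^4$ at large $z$, the asymptotic ratio of the axial and vector Regge slopes is $r\ge1$. We compare $a$ with the exact solutions of~\eqref{a},
\begin{equation}
\label{family}
a_\alpha=e^{-\alpha\lambda^2z^2},\qquad \chi_\alpha^2=4\alpha(\alpha+1)\lambda^4z^2,\qquad r_\alpha=2\alpha+1 .
\end{equation}

If $r<3$, choose $\alpha<1$ with $r_\alpha>r$, so that $\chi^2\le\chi_\alpha^2$ beyond some $z_1$. Fix $c>0$ so that $h=a-c\,a_\alpha$ vanishes at $z_1$. For $z>z_1$ we have $(wh')'\le w\chi_\alpha^2h$, and $h\to0$ at infinity. Such a function has no negative minimum. Hence $a\ge c\,a_\alpha$, and $a/w$ is unbounded. If $r>3$, the same argument applied to $c\,a_\alpha-a$, with $\alpha>1$ and $r_\alpha<r$, shows that $a/w$ is bounded. Thus
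\begin{equation}
\label{nogo}
\mu_c=0\quad\text{for }r<3,\qquad\qquad \mu_c>0\quad\text{for }r>3.
\end{equation}
In particular, a SW model with parallel vector and axial trajectories, such as that of Ref.~\cite{GKK}, is unstable at every nonzero $\mu_5$ once the term~\eqref{CS} is included. The reason is that the dilaton suppresses the kinetic term at large $z$ but not the CS term.

The family~\eqref{family} provides explicit examples. It has $f_\pi^2=2\alpha\lambda^2/g_5^2$ and $P=f_\pi^2(1-x)^{1+1/\alpha}$. For $\alpha=1$ the profile is that of the second model of Ref.~\cite{AAE}. Then $a/w\propto z$ and $\mu_c=0$, which agrees with the rejection of that model there.

For $\alpha>1$ both $T$ and $\mu_c$ are finite and positive. Put $\nu=\alpha/(\alpha-1)$. A power series in $(1-x)^{1/\nu}$ solves~\eqref{GY} and gives $y={}_0F_1\big(;\nu;-\nu^2t\,(1-x)^{1/\nu}/f_\pi^2\big)$. The analogue of~\eqref{main} for a linear Regge spectrum is therefore
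\begin{equation}
\label{swprod}
\prod_{n=0}^\infty\frac{m_{n,\pm}^2}{4\lambda^2(n+1)}={}_0F_1\big(;\nu;\pm\nu^2\theta^2\big).
\end{equation}

The individual splittings follow from the vacuum modes $v_n\propto\xi L_n^1(\xi)$, where $\xi=\lambda^2z^2$:
\begin{equation}
\zeta_n=\frac{6\alpha\mu_5}{n+1}\int_0^\infty\xi^2e^{-\alpha\xi}\left[L_n^1(\xi)\right]^2d\xi.
\end{equation}
We sum over $n$ with the Hille--Hardy formula~\cite{DLMF} and use $\int_0^\infty\xi e^{-c_1\xi}I_1(c_2\xi)\,d\xi=c_2(c_1^2-c_2^2)^{-3/2}$. The result is
\begin{equation}
\label{gen}
\sum_{n=0}^\infty\zeta_n\tau^n=\frac{12\alpha\mu_5}{\sqrt{1-\tau}\,\left[\alpha^2-(\alpha-2)^2\tau\right]^{3/2}}.
\end{equation}
Integration over $0<\tau<1$ gives $\sum_n\zeta_n/m_n^2=3\mu_5/[2\lambda^2(\alpha-1)]$, which reproduces the first order of~\eqref{swprod}. The singularity at $\tau=1$ shows that, unlike in~\eqref{old}, the splitting dies out along the trajectory,
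\begin{equation}
\zeta_n\simeq\frac{3\alpha\mu_5}{2(\alpha-1)^{3/2}\sqrt{\pi n}},\qquad n\to\infty.
\end{equation}

For the threshold we use~\eqref{lower}, and~\eqref{muc} with $v=\xi e^{(1-\beta)\xi/2}$. For every $\beta>0$ they give
\begin{equation}
\frac\lambda3\sqrt{2e(\alpha-1)}\;\le\;\mu_c\;\le\;\frac{\lambda(\alpha-1+\beta)^3}{3\alpha}\sqrt{\frac{1+\beta^2}{2\beta^5}}.
\end{equation}
The physical $f_\pi$ and $m_\rho=2\lambda$ correspond to $\alpha\approx1.12$. With $\beta=5(\alpha-1)$, the threshold then lies between 100 and 130~MeV. This value is only an illustration, since $\chi_\alpha$ does not have the ultraviolet behavior of the quark condensate.

\section{Concluding discussion}

The splitting of the vector meson masses at finite $\mu_5$ is tied to the pion decay constant. In minimal models the product over the tower, the light-cone momenta and the sum of the relative splittings are all fixed by the single combination $N_c\mu_5/f_\pi^2$. With the physical $f_\pi$ and $\mu_5=300$~MeV, the lighter polarization of the $\rho$ meson becomes lightlike at $p_0\approx0.92$~GeV. A condensate can only lower this momentum.

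No model in our class that has the physical $f_\pi$ and $m_\rho$ keeps a homogeneous state above $\mu_5\approx0.71$~GeV. There is no positive lower bound in terms of these two quantities, as~\eqref{nogo} shows.

These are statements about the quadratic fluctuations of the action~\eqref{S}, and we do not claim them for QCD itself. They do not cover Born--Infeld corrections, or a CS term that depends on the scalar field, as in Ref.~\cite{CKP}. In view of~\eqref{nogo}, such a dependence is a natural way to stabilize a soft wall with equal slopes.

We also assumed $a(z_0)=0$. If instead $0<a(z_0)<1$ and the infrared surface terms are dropped, as in Ref.~\cite{DH}, one can rescale $f$ to unit integral. The inequalities~\eqref{ineq} and~\eqref{bound} then hold with $\mu_5$ and $\mu_c$ multiplied by $1-a(z_0)$, and $f_\pi^2$ divided by it.

It would be useful to extend the product formula to finite baryon density. There the CS term mixes the vector and axial towers and has no definite sign, so the argument of Section~4 needs to be changed. It is also open whether any part of~\eqref{main} survives in large-$N_c$ QCD beyond the two-derivative bulk description.

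\end{document}
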